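\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{finalremark}[theorem]{Final remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\HP}{{\mathbb H}P}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\sign}{\mathop{\rm sign}}
\newcommand{\heading}[1]{\refstepcounter{section}\bigskip
\begin{center}\thesection. {\it #1}\end{center}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1:} }
\newcommand{\proofend}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Strongly scalar-flat manifolds\\ without almost complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
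\maketitle

\begin{abstract}
\noindent We construct closed simply-connected $8$-manifolds with holonomy
$Spin(7)$ and odd Euler characteristic. These manifolds are Ricci-flat, carry
no metric of positive scalar curvature and are not even stably almost complex.
This settles the question, raised by Dessai, whether simply-connected strongly
scalar-flat manifolds are almost complex. We determine all dimensions
$\geq 5$ in which the answer is negative. We also show that the signature of a
$Spin(7)$-holonomy manifold can have any residue modulo $8$, and that such
manifolds generate the $Spin$-bordism group in dimension $8$.
\end{abstract}

\heading{Introduction}
A closed manifold is called {\it strongly scalar-flat} if it has a metric
whose scalar curvature vanishes, but no metric of positive scalar curvature.
By an argument of Bourguignon every scalar-flat metric on such a manifold is
Ricci-flat. Suppose in addition that the manifold is simply-connected and of
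dimension $\geq 5$. Then the theorems of Gromov-Lawson \cite{GrLa80} and Stolz
\cite{St92} show that it is $Spin$ with non-zero $\alpha$-invariant. From this
Futaki \cite{Fu93} deduced that it is a product of Ricci-flat K\"ahler
manifolds and $8$-manifolds with holonomy $Spin(7)$.

Thus the $Spin(7)$-holonomy manifolds are the only building blocks which do
not come with a complex structure. In \cite{De01} Dessai raised the question
whether they are at least almost complex. He noticed that the signature was
divisible by $8$, and hence the Euler characteristic even, in all examples
known at the time. He proved that if the Euler characteristic is always even,
then every simply-connected strongly scalar-flat manifold of dimension
$\geq 5$ is almost complex.

We show that the divisibility is an accident of those examples. Our main
result, Theorem \ref{main}, provides $Spin(7)$-holonomy manifolds with every
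non-zero residue of the signature modulo $8$. It leads to the following answer
to Dessai's question.

\begin{theorem}\label{dimensions}
Let $n\geq 5$. There is a simply-connected strongly scalar-flat $n$-manifold
without a stable almost complex structure if and only if
$$n\equiv 0 \bmod 4,\qquad\text{or}\qquad n\equiv 2\bmod 8\ \text{ and }\
n\neq 10 .$$
Except for $n=10$ these are all the dimensions $\geq 5$ in which
simply-connected strongly scalar-flat manifolds exist.
\end{theorem}

\noindent
To our knowledge these are the first closed simply-connected Ricci-flat
manifolds which are not stably almost complex. Indeed, Ricci-flat K\"ahler
manifolds are complex, and a nowhere vanishing vector field reduces the
structure group of a $G_2$-manifold to $SU(3)$.

Closed manifolds with holonomy $Spin(7)$ were first constructed by Joyce, from
flat orbifolds in \cite{Jo96} and from Calabi-Yau orbifolds in \cite{Jo99}.
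Further examples appear in \cite{Cl11}, \cite{Le14}, \cite{DoYo15},
\cite{Ma25} and \cite{Ba26}. We are not aware of an earlier one with odd Euler
characteristic.

The metrics in this paper come from the gluing theorem of \cite{Jo99}. Our
contribution is a new supply of orbifolds to which that theorem applies. In
\cite{Jo99} and \cite{Cl11} the orbifold points are inherited from a weighted
projective space. We create them instead. We force a Calabi-Yau fourfold to
contain copies of $\CP^3$, resolve the resulting curves of double points, and
contract the copies of $\CP^3$. For a suitable choice of degrees each orbifold
point created in this way changes the parity of the Euler characteristic. The
birational operations themselves are known. For transitions of fourfolds along
curves of double points see \cite{BrLySc97} and \cite{InJo13}. The contraction
is an unprojection in the sense of Kustin-Miller \cite{KuMi83}, a method used
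in \cite{BrGe15} to produce orbifold points on Calabi-Yau threefolds.

Section 2 contains the main theorem and its consequences. The manifolds are
constructed in Section 3. In Section 4 we turn to bordism and almost complex
structures and prove Theorem \ref{dimensions}.

\heading{Topology of $Spin(7)$-holonomy manifolds}
A $Spin(7)$-holonomy manifold is a closed connected Riemannian $8$-manifold
$M$ whose holonomy group is equal to $Spin(7)$. We give it the orientation of
the holonomy reduction. Such a manifold is simply-connected and $Spin$, and it
has $\hat A(M)=1$. In particular it is strongly scalar-flat. Its Betti numbers
satisfy $24\hat A(M)=-1+b_1-b_2+b_3+b_4^+-2b_4^-$ (cf. \cite{Jo99},
Section 2). Equivalently,
\begin{equation}\label{signchi}
3\cdot\sign(M)=\chi(M)+48 .
\end{equation}

\begin{theorem}\label{main}
Put $a_3=127$, $a_4=128$, $a_5=134$ and $a_6=145$. For $3\leq d\leq 6$ and
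$1\leq k\leq d-2$ there is a $Spin(7)$-holonomy manifold $M_{d,k}$ with
$$b_2(M_{d,k})=b_3(M_{d,k})=0\quad\text{and}\quad
\sign(M_{d,k})=a_d-13k .$$
\end{theorem}

\noindent
By (\ref{signchi}) the ten manifolds have the following invariants. Five of
them have odd Euler characteristic.

\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$(d,k)$ & $\sign$ & $\sign \bmod 8$ & $\chi$ & $b_4^+$ & $b_4^-$\\ \hline
$(3,1)$ & 114 & 2 & 294 & 203 & 89\\
$(4,1)$ & 115 & 3 & 297 & 205 & 90\\
$(4,2)$ & 102 & 6 & 258 & 179 & 77\\
$(5,1)$ & 121 & 1 & 315 & 217 & 96\\
$(5,2)$ & 108 & 4 & 276 & 191 & 83\\
$(5,3)$ & 95 & 7 & 237 & 165 & 70\\
$(6,1)$ & 132 & 4 & 348 & 239 & 107\\
$(6,2)$ & 119 & 7 & 309 & 213 & 94\\
$(6,3)$ & 106 & 2 & 270 & 187 & 81\\
$(6,4)$ & 93 & 5 & 231 & 161 & 68
\end{tabular}
\end{center}

\begin{corollary}\label{bordism}
\begin{enumerate}
\item Every residue class modulo $8$ contains the signature of a
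$Spin(7)$-holonomy manifold.
\item The classes of $M_{3,1}$ and $M_{4,1}$ form a basis of
$\Omega_8^{Spin}$. Hence a homomorphism from $\Omega_8^{Spin}$ to an abelian
group which vanishes on all $Spin(7)$-holonomy manifolds is zero.
\item Modulo torsion the integral cohomology ring of $M_{d,k}$ is that of the
connected sum of $b_4^+$ copies of $\HP^2$ and $b_4^-$ copies of
$\overline{\HP^2}$. In particular $w_4(M_{d,k})\neq 0$.
\end{enumerate}
\end{corollary}

\noindent
The sufficient condition for an almost complex structure found in \cite{De01}
is also necessary. By Theorem \ref{main} it is a genuine restriction.

\begin{proposition}\label{criterion}
For a simply-connected strongly scalar-flat manifold $M$ of dimension $\geq 5$
with a scalar-flat metric the following are equivalent.
\begin{enumerate}
\item Every $Spin(7)$-holonomy factor of $M$ has even Euler characteristic.
\item $M$ has an almost complex structure with $c_1=0$.
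\item $M$ has a stable almost complex structure.
\end{enumerate}
\end{proposition}

\begin{remark}
\begin{enumerate}
\item If $\chi(M_{d,k})$ is odd, then no closed smooth manifold homotopy
equivalent to $M_{d,k}$ is stably almost complex (see Lemma \ref{acs}).
\item Simple connectivity is the essential point. Complex conjugation acts
freely on the Fermat sextic in $\CP^5$, and the quotient has Euler
characteristic $1305$. However, the holonomy of this quotient is
$SU(4)\rtimes\Z/2$, and its universal cover is a complex manifold.
\end{enumerate}
\end{remark}

\heading{Calabi-Yau fourfolds containing projective spaces}
This section is devoted to the proof of Theorem \ref{main}. The analytic input
is the following result of Joyce.

\begin{theorem}\label{joyce}{\rm\bf (\cite{Jo99}, Cond. 5.1, Def. 5.8,
Th. 5.14)}
Let $Y$ be a compact complex orbifold of dimension $4$ which admits K\"ahler
metrics and has $c_1(Y)=0$ and $h^{2,0}(Y)=0$. Suppose that the singular set
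consists of $k\geq 1$ points, each modelled on $\C^4/\langle i\rangle$, and
that its complement is simply-connected. Let $\tau$ be an antiholomorphic
involution of $Y$ whose fixed points are exactly the singular points.

Then a $Spin(7)$-holonomy manifold is obtained from $Y/\tau$ by replacing a
conical neighbourhood of each singular point with a suitably attached copy of
a compact $8$-manifold $X$ with boundary. The Betti numbers of $X$ are
$b_0=b_4=1$ and zero otherwise.\proofend
\end{theorem}

\noindent
Here $X$ is a disc bundle over the quotient of $\CP^3$ by its free
antiholomorphic involution (cf. \cite{Jo99}, Section 4). We first restate the
theorem in terms of smooth varieties.

\begin{proposition}\label{smooth}
Let $N$ be a smooth simply-connected complex projective fourfold with trivial
canonical bundle and $h^{2,0}(N)=0$. Let $\tau$ be an antiholomorphic
involution of $N$ without fixed points. Let $E_1,\ldots,E_k$, $k\geq 1$, be
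disjoint $\tau$-invariant complex submanifolds isomorphic to $\CP^3$, with
union $E$. Suppose that for each $j$ there is a smooth rational curve $\ell_j$
which meets $E$ transversally in exactly one point, and that this point lies
on $E_j$. Then there is a $Spin(7)$-holonomy manifold $M$ with
$$\chi(M)=\chi(N)/2\quad\text{and}\quad
b_i(M)\leq\dim H^i(N;\Q)^\tau\ \text{ for } i=2,3 .$$
\end{proposition}

\pf{Proof} By adjunction $E_j$ has normal bundle $\cO(-4)$. Let $L$ be an
ample divisor, let $r_j$ be its degree on $E_j$, and put
$L'=4L+\sum_j r_jE_j$. This divisor is big, has degree zero on each $E_j$, and
is positive on every irreducible curve not contained in $E$. Since $K_N$ is
trivial, the base point free theorem (\cite{KoMo98}, Th. 3.3) shows that $L'$
is semiample. It defines a morphism $N\to Y$ onto a normal projective variety
which contracts each $E_j$ to a point $p_j$ and is an isomorphism elsewhere.
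We verify the hypotheses of Theorem \ref{joyce} for $Y$.

Let $U$ be a tubular neighbourhood of $E_j$. The first Chern class of
$\cO(E_j)|_U$ is divisible by $4$, so this line bundle has a holomorphic
fourth root. Hence there is a cyclic cover $U'\to U$ of degree $4$ branched
along $E_j$. The preimage of $E_j$ is a copy of $\CP^3$ with normal bundle
$\cO(-1)$. It can therefore be blown down to a smooth point $q$ of a complex
manifold $U''$ (cf. \cite{FuNa71}). The covering group acts on $U''$, and it
is linear in suitable coordinates at $q$. It fixes the exceptional divisor
pointwise, so it acts by scalars. As normal contractions are unique, the germ
$(Y,p_j)$ is isomorphic to $(\C^4/\langle i\rangle,0)$.

The Fubini-Study form of a projective embedding of $Y$ is semipositive in each
of these charts and positive away from the origin. Adding a small multiple of
$i\partial\bar\partial(\rho|z|^2)$ in each chart, where $\rho$ is a radial
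cut-off function, gives an orbifold K\"ahler form. By Hartogs' theorem the
holomorphic volume form of $N\setminus E$ extends without zeros over the
charts, so $c_1(Y)=0$. Quotient singularities are rational, so
$h^{2,0}(Y)=h^{2,0}(N)=0$.

The involution $\tau$ descends to $Y$, and its fixed points are exactly
$p_1,\ldots,p_k$. It lifts to the punctured charts because they are
simply-connected, and the lifts extend over the origin by Hartogs' theorem.

Since $N$ is simply-connected, $\pi_1(N\setminus E)$ is normally generated by
the meridians of the $E_j$. The complement in $\ell_j$ of a small disc around
$\ell_j\cap E$ is a disc in $N\setminus E$ bounded by a meridian of $E_j$.
Thus $Y\setminus\{p_1,\ldots,p_k\}=N\setminus E$ is simply-connected.

Let $M$ be the manifold given by Theorem \ref{joyce}. From
$\chi(Y)=\chi(N)-3k$ and $\chi(X)=2$ we obtain
$$\chi(M)=\chi(Y/\tau)+k=\tfrac12\,(\chi(Y)+k)+k=\tfrac12\,\chi(N).$$
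The space $Y/\tau$ arises from $M$ by collapsing each copy of $X$ to a point,
and $X$ has no rational cohomology in degrees $1$, $2$ and $3$. Hence
$H^i(M;\Q)\cong H^i(Y;\Q)^\tau$ for $i=2,3$. Finally, $N\to Y$ is a map of
degree one between oriented rational homology manifolds, so it is injective on
rational cohomology.\proofend

We now construct suitable fourfolds $N$. For $d=3,4,5,6$ let
$B\subset\CP^{d+2}$ be, respectively,
\begin{itemize}
\item a cubic hypersurface in $\CP^5$,
\item an intersection of two quadrics in $\CP^6$,
\item a linear section of codimension $2$ of the Grassmannian
$Gr(2,5)\subset\CP^9$,
\item the Segre variety $\CP^2\times\CP^2\subset\CP^8$.
\end{itemize}
In the first three cases we choose real equations such that $B$ is smooth and
has a real point. In the last case we use the standard real structure. Then
$B$ is a fourfold of degree $d$ with $c_1(B)=3t$, where $t$ is the hyperplane
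class, and the real points are Zariski dense in $B$. By the Lefschetz
hyperplane theorem $B$ is simply-connected and $b_3(B)=0$. The group
$H^2(B;\Q)$ is spanned by $t$ if $d\leq 5$. If $d=6$ it is spanned by the
hyperplane classes $t_1,t_2$ of the two factors. Fix $k$ with
$1\leq k\leq d-2$.

\begin{lemma}\label{points}
There are linearly independent real points $o_1,\ldots,o_k\in B$ whose linear
span meets $B$, as a scheme, exactly in these $k$ reduced points.
\end{lemma}

\pf{Proof} A general linear subspace $\CP^{d-2}$ meets $B$ transversally in
$d$ points. By the general position theorem (\cite{ACGH85}, Ch. III, \S1),
applied to a general curve section of $B$, any $d-1$ of these points are
linearly independent. Since $k+1\leq d-1$, the span of $k$ of them contains
none of the others. Hence the required property holds for some point of $B^k$.
It is a Zariski open condition, by semicontinuity of the length of the
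intersection. So it also holds for some real point of $B^k$.\proofend

Let $W$ be the space of linear forms on $\C^{d+3}$ which vanish at
$o_1,\ldots,o_k$. By the lemma $W$ generates the ideal sheaf of these points
in $B$, twisted by $\cO(1)$. In particular $W$ maps onto each cotangent space
$T^*_{o_j}B$. Let $\tilde B$ be the blow-up of $B$ at the $o_j$, let $e_j$ be
the exceptional divisors, and put $H=t-\sum_je_j$. Then $W$ is a base point
free system of sections of $H$. It defines a morphism
$\varphi:\tilde B\to P$, where $P$ is the projective space of lines in $W^*$.
We have
$$c_1(\tilde B)=3H\quad\text{and}\quad H^4=d-k>0 .$$

The class $H$ is not ample, so we need a stronger form of the Lefschetz
theorem. A morphism $f$ from a smooth projective $n$-fold $V$ is called
{\it semismall} if, for every $r\geq 0$, the points whose fibre has dimension
$\geq r$ form a set of dimension $\leq n-2r$. By a theorem of Goresky and
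MacPherson (\cite{GoMa88}, Part II, \S1.1), if $V$ is connected,
$f:V\to\CP^m$ is semismall and $V'$ is the preimage of a hyperplane, then the
pair $(V,V')$ is $(n-1)$-connected.

\begin{lemma}\label{semismall}
The morphism $\varphi$ is semismall.
\end{lemma}

\pf{Proof} Since $H^4>0$, the morphism is generically finite onto its image.
As $\dim\tilde B=4$, it suffices to show that no prime divisor $T$ is mapped
to a curve or a point. Such a divisor would satisfy $H^2\cdot t\cdot T=0$. The
restriction of $\varphi$ to $e_j$ is an embedding, so $T$ would be the strict
transform of a divisor $T_0$ of $B$. But $t\cdot e_j=0$, and therefore
$H^2\cdot t\cdot T=t^3\cdot T_0>0$.\proofend

Put $A=\CP^3\times B$ and $\tilde A=\CP^3\times\tilde B$, and let $h$ be the
hyperplane class of $\CP^3$. Thus $\tilde A$ is the blow-up of $A$ along the
submanifolds $D_j=\CP^3\times\{o_j\}$. The antilinear map
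$$J(z_1,z_2,z_3,z_4)=(\bar z_2,-\bar z_1,\bar z_4,-\bar z_3)$$
satisfies $J^2=-1$ and preserves no complex line. Hence
$\tau([z],[x])=([Jz],[\bar x])$ is an antiholomorphic involution of $A$
without fixed points. It preserves each $D_j$ and lifts to $\tilde A$.

For $m=1,2$ let $S_m$ be the space of polynomials $s(z,x)$ which are
homogeneous of degree $m$ in $z\in\C^4$ and have coefficients in $W$. For
$s\in S_m$ define $s^*\in S_m$ by $s^*(z,x)=\overline{s(Jz,\bar x)}$. Then
$s^{**}=(-1)^ms$. It follows that
$$(s_1,s_2,s_3)\mapsto(-s_2^*,s_1^*,s_3^*)$$
is an antilinear involution of $S=S_1\oplus S_1\oplus S_2$. Its fixed set
$S_\R$ is a real form of $S$ and so is Zariski dense.

An element $s=(s_1,s_2,s_3)\in S$ determines the following objects.
\begin{itemize}
\item Its zero scheme $Z\subset A$, which contains all $D_j$.
\item A section of $\cO(h+H)\oplus\cO(h+H)\oplus\cO(2h+H)$ on $\tilde A$. Let
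$Z_i\subset\tilde A$ be the zero scheme of the first $i$ components, and put
$\tilde Z=Z_3$.
\item Its normal derivative along $D_j$. This is a homomorphism of vector
bundles $m_j:\cO^4\to\cO(1)\oplus\cO(1)\oplus\cO(2)$ over $D_j\cong\CP^3$.
\end{itemize}

\begin{lemma}\label{general}
There is an $s\in S_\R$ with the following properties.
\begin{enumerate}
\item Each $Z_i$ is smooth of dimension $7-i$, and the restriction of
$id\times\varphi$ to $Z_i$ is semismall.
\item Each $m_j$ has rank at least $2$ everywhere and is transverse to the
locus of homomorphisms of rank $2$. It has rank $2$ along a non-empty smooth
curve $C_j\subset D_j$.
\end{enumerate}
\end{lemma}

\pf{Proof} It suffices to show that each property holds on a non-empty Zariski
open subset of $S$. The systems $S_1$ and $S_2$ are base point free on
$\tilde A$, so smoothness follows from Bertini's theorem. By Lemma
\ref{semismall} the map $id\times\varphi:\tilde A\to\CP^3\times P$ is
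semismall. Let $T_r$ be the closed set of points with fibre of dimension
$\geq r$, so that $\dim T_r\leq 7-2r$. The systems $S_1$ and $S_2$ are very
ample on $\CP^3\times P$. For general $s$ the first $i$ components therefore
cut $T_r$ in a set of dimension $\leq 7-i-2r$. This proves the first part.

Since $W$ maps onto $T^*_{o_j}B$, every homomorphism
$\cO^4\to\cO(1)\oplus\cO(1)\oplus\cO(2)$ occurs as $m_j$ for some $s$. The
bundle of such homomorphisms is globally generated. So for general $s$ the
section $m_j$ is transverse to all rank strata. Among $3\times4$ matrices,
those of rank $2$ have codimension $2$ and those of rank $\leq1$ have
codimension $6$. It remains to see that $C_j$ is not empty. Otherwise $m_j$
would be surjective with kernel $\cO(-4)$. This is impossible, because
$(1-4h)(1+h)^2(1+2h)=1-11h^2+\ldots$ is not equal to $1$.\proofend

We fix such an $s$. Since $s\in S_\R$, both $Z$ and $\tilde Z$ are invariant
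under $\tau$.

\begin{proposition}\label{tilde}
The fourfold $\tilde Z$ is connected and simply-connected, and its canonical
bundle is trivial. It has $h^{2,0}=0$ and $b_3=0$, and $\tau$ acts on
$H^2(\tilde Z;\Q)$ by $-1$. Its Euler characteristic is
$$\chi(\tilde Z)=6\,(a_d-13k-16).$$
\end{proposition}

\pf{Proof} We have $c_1(\tilde A)=4h+3H=2(h+H)+(2h+H)$, so the canonical
bundle is trivial by adjunction. Compose $id\times\varphi$ with the embeddings
of $\CP^3\times P$ given by $S_1$ and $S_2$. The theorem of Goresky and
MacPherson then applies successively to the pairs $(\tilde A,Z_1)$,
$(Z_1,Z_2)$ and $(Z_2,Z_3)$. It shows that $(\tilde A,\tilde Z)$ is
$4$-connected. Hence $\tilde Z$ is connected and simply-connected with
$b_3=0$, and $H^2(\tilde Z;\Q)\cong H^2(\tilde A;\Q)$.

The latter group is spanned by $h$, the $e_j$, and $t$ (or $t_1,t_2$). These
classes have type $(1,1)$, and $\tau$ changes the sign of each of them. This
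proves all assertions except the last. It also shows that the Todd genus of
$\tilde Z$ is $2$.

For a fourfold with $c_1=0$ the Todd genus equals $(3c_2^2-c_4)/720$. Thus
\begin{equation}\label{todd}
\chi(\tilde Z)=3\,c_2(\tilde Z)^2-1440 ,
\end{equation}
where we identify classes of top degree with numbers. Put
$u=c_2(\tilde B)-3H^2$. Using $ch_2=\frac12c_1^2-c_2$ we find
\begin{align*}
c_2(\tilde Z)=-ch_2(\tilde Z)
&=-2h^2-\left(\tfrac92H^2-c_2(\tilde B)\right)+(h+H)^2+\tfrac12(2h+H)^2\\
&=h^2+4hH+u .
\end{align*}
The class of $\tilde Z$ in $\tilde A$ is
$(h+H)^2(2h+H)=2h^3+5h^2H+4hH^2+H^3$. We multiply it by $(h^2+4hH+u)^2$ and
take the coefficient of $h^3$. The result is
\begin{equation}\label{csquare}
c_2(\tilde Z)^2=72\,H^4+48\,uH^2+2\,u^2 ,
\end{equation}
where the right hand side is evaluated on $\tilde B$.

For the blow-up of points in a fourfold one has
$c_2(\tilde B)=c_2(B)+2\sum_je_j^2$ and $e_j^4=-1$. So
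$u=u_0-\sum_je_j^2$ with $u_0=c_2(B)-3t^2$, and
$$H^4=d-k,\qquad uH^2=u_0t^2+k,\qquad u^2=u_0^2-k .$$
Substituting in (\ref{csquare}) gives
$$c_2(\tilde Z)^2=\gamma_d-26k,\qquad\text{where}\quad
\gamma_d=72d+48\,u_0t^2+2\,u_0^2 .$$

For $d=3$, $4$ and $6$ the total Chern class of $B$ is $(1+t)^6/(1+3t)$,
$(1+t)^7/(1+2t)^2$ and $(1+t_1)^3(1+t_2)^3$, respectively. For $d=5$ let
$\sigma$ be the second Chern class of the tautological subbundle on $Gr(2,5)$.
The tangent bundle of the Grassmannian has $ch_2=\frac32t^2-\sigma$, so
$c_2(B)=4t^2+\sigma$. On the Grassmannian we have $t^6=5$, $t^4\sigma=2$ and
$t^2\sigma^2=1$. Altogether we obtain
\begin{center}
\begin{tabular}{c|c|c|c|c}
$d$ & $u_0$ & $u_0t^2$ & $u_0^2$ & $\gamma_d$\\ \hline
3 & $3t^2$ & 9 & 27 & 702\\
4 & $2t^2$ & 8 & 16 & 704\\
5 & $t^2+\sigma$ & 7 & 10 & 716\\
6 & $3t_1t_2$ & 6 & 9 & 738
\end{tabular}
\end{center}
In each case $\gamma_d=2a_d+448$. Now (\ref{todd}) gives
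$\chi(\tilde Z)=6a_d-78k-96$.\proofend

In $\tilde Z$ the divisors $D_j$ have been blown up along the curves $C_j$. We
recover them by passing to the other small resolution of $Z$.

\begin{proposition}\label{flop}
There is a fourfold $N$, with an involution $\tau$ and submanifolds
$E_1,\ldots,E_k$, which satisfies the hypotheses of Proposition \ref{smooth}.
It has the same Betti numbers as $\tilde Z$, and $\tau$ acts on $H^2(N;\Q)$ by
$-1$.
\end{proposition}

\pf{Proof} Let $D=\bigcup_jD_j$ and $C=\bigcup_jC_j$. We first describe $Z$
near $D_j$. Choose holomorphic coordinates $y=(y_1,\ldots,y_4)$ on $B$ centred
at $o_j$, and trivialize the line bundles locally. Then $s=m(z,y)\,y$, where
$m$ is a holomorphic $3\times4$ matrix with $m(z,0)=m_j(z)$. The blow-up
$\tilde A$ consists of the triples $(z,y,[\eta])$ with $y\in\C\eta$, and
$\tilde Z$ is given by $m(z,y)\,\eta=0$. At a point of $D_j\setminus C_j$ the
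matrix $m$ has rank $3$. There $Z$ is smooth, $D_j$ is a smooth divisor in
$Z$, and $\tilde Z\to Z$ is an isomorphism.

Near a point of $C_j$, holomorphic row and column operations bring $m$ into
the form
$$\begin{pmatrix} x_1&x_2&0&0\\ 0&0&1&0\\ 0&0&0&1\end{pmatrix}$$
for some holomorphic functions $x_1,x_2$. The column operations replace $y$ by
another system of generators of the ideal of $D_j$, which we again call $y$.
The transversality in Lemma \ref{general} says that $dx_1$ and $dx_2$ are
linearly independent on $D_j$. Hence there is a function $w$ such that
$(w,x_1,x_2,y_1,\ldots,y_4)$ are coordinates on $A$. After eliminating $y_3$
and $y_4$ we have
$$Z=\{x_1y_1+x_2y_2=0\},\qquad D=\{y_1=y_2=0\},\qquad C=\{x=y=0\}$$
in coordinates $(w,x_1,x_2,y_1,y_2)$. In these coordinates $\tilde Z$ is given
by $(y_1,y_2)\in\C(\eta_1,\eta_2)$ and $x_1\eta_1+x_2\eta_2=0$. Thus $Z$ is a
normal variety with singular set $C$. The map $\tilde Z\to Z$ is an
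isomorphism over $Z\setminus C$ and a $\CP^1$-bundle over $C$.

Let $N\to Z$ be the blow-up of the sheaf of fractional ideals $\cO_Z(D)$. This
is a projective morphism, so $N$ is projective. It is an isomorphism over
$Z\setminus C$, where $D$ is a Cartier divisor. In the coordinates above the
divisor of $y_1$ is $D+\{y_1=x_2=0\}$. Hence
$\cO_Z(D)=y_1^{-1}\cdot(y_1,x_2)$, and locally
$$N=\{((w,x,y),[\lambda:\mu])\ \mid\ \lambda y_1=\mu x_2,\ \
\lambda y_2=-\mu x_1\}.$$
On the chart $\lambda=1$ we have coordinates $(w,x_1,x_2,\mu)$, and on the
chart $\mu=1$ we have coordinates $(w,y_1,y_2,\lambda)$. So $N$ is smooth, and
$N\to Z$ is a $\CP^1$-bundle over $C$.

The strict transform $E_j$ of $D_j$ is given by $\mu=0$. It maps
isomorphically onto $D_j\cong\CP^3$. The fibre $\ell_j$ over a point of $C_j$
meets $E_j$ transversally in the single point $[1:0]$, and it misses the other
$E_i$. Since $\tau$ preserves $Z$ and each $D_j$, it lifts to an
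antiholomorphic involution of $N$ which preserves each $E_j$. The lift has no
fixed points, because $\tau$ has none on $Z$.

Each of $N$ and $\tilde Z$ is the disjoint union of $Z\setminus C$ and a
smooth ruled surface over $C$. These surfaces have real codimension $4$. So
restriction to $Z\setminus C$ identifies the fundamental groups and the second
cohomology groups of $N$ and $\tilde Z$, compatibly with $\tau$. By Hartogs'
theorem it also identifies their spaces of holomorphic forms, and a
holomorphic volume form on $\tilde Z$ gives one on $N$. Finally, the two ruled
surfaces have the same Betti numbers. By additivity of the virtual Poincar\'e
polynomial the same is true for $N$ and $\tilde Z$. The claim now follows from
Proposition \ref{tilde}.\proofend

\pf{Proof of Theorem \ref{main}} We apply Proposition \ref{smooth} to the
fourfold $N$ of Proposition \ref{flop} and call the result $M_{d,k}$. Since
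$H^2(N;\Q)^\tau=0$ and $b_3(N)=0$, we have $b_2(M_{d,k})=b_3(M_{d,k})=0$.
Moreover
$$\chi(M_{d,k})=\tfrac12\,\chi(\tilde Z)=3\,(a_d-13k-16).$$
By (\ref{signchi}) the signature is $a_d-13k$.\proofend

\heading{Relations to bordism and almost complex structures}

\pf{Proof of Corollary \ref{bordism}} The table in Section 2 contains all
non-zero residues modulo $8$. Joyce's examples in \cite{Jo96} have signature
$64$. This proves the first part.

The pair $(\hat A,\sign)$ is an isomorphism from $\Omega_8^{Spin}$ to $\Z^2$
(cf. \cite{Mi63}). It maps $M_{3,1}$ to $(1,114)$ and $M_{4,1}$ to $(1,115)$,
and these two vectors form a basis. In fact
$[\HP^2]=[M_{4,1}]-[M_{3,1}]$.

The intersection form of $M_{d,k}$ is unimodular and indefinite. It is odd,
since its signature is not divisible by $8$. Hence it is diagonalizable over
$\Z$. As $b_1=b_2=b_3=0$, this determines the cohomology ring modulo torsion.
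The Wu class $v_4$ of a manifold with odd intersection form is non-zero, and
$v_4=w_4$ on a $Spin$-manifold.\proofend

The next lemma is a special case of a theorem of Heaps \cite{He70} (cf. also
\cite{De01}, Section 3). We include a short proof by index theory.

\begin{lemma}\label{acs}
A closed $8$-dimensional $Spin$-manifold $M$ with a stable almost complex
structure has even Euler characteristic.
\end{lemma}

\pf{Proof} Let $\xi$ be a virtual complex vector bundle of rank zero whose
underlying real bundle is stably isomorphic to $TM$. Since $w_2(M)=0$, there
is a complex line bundle $L$ with $c_1(\xi)=2c_1(L)$. Adding $\bar L-L$ to
$\xi$ does not change the real bundle, so we may assume that $c_1(\xi)=0$.
Writing $c_i=c_i(\xi)$, we then have $p_1(M)=-2c_2$, $ch_2(\xi)=-c_2$ and
$ch_4(\xi)=(c_2^2-2c_4)/12$. The index of the Dirac operator twisted with
$\xi$ is
$$ch_4(\xi)-\frac{p_1(M)}{24}\,ch_2(\xi)=-\frac{c_4}{6}.$$
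Hence the Chern number $c_4$ is even. Modulo $2$ it is equal to $w_8$ and thus
to $\chi(M)$.\proofend

\pf{Proof of Proposition \ref{criterion}} That the first statement implies the
second is Proposition 2.2 of \cite{De01}. The second implies the third. A
stable almost complex structure on a product restricts to one on each factor,
because the factor has trivial normal bundle. So the third statement implies
the first by Lemma \ref{acs}.\proofend

\pf{Proof of Theorem \ref{dimensions}} Let $M$ be a simply-connected strongly
scalar-flat manifold of dimension $n\geq5$. Its $\alpha$-invariant is a
non-zero element of $KO_n$, so $n\equiv 0,1,2$ or $4$ modulo $8$. By Futaki's
theorem $n$ is even. Hence $n\equiv0\bmod4$ or $n\equiv2\bmod8$. If $n=10$,
then $M$ has no $Spin(7)$-holonomy factor, since the complementary factor
would be a closed simply-connected Ricci-flat surface. In this case $M$ is
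therefore K\"ahler.

For the converse let $K_m$, $m\geq2$, be a smooth hypersurface of degree $m+2$
in $\CP^{m+1}$. It is simply-connected and has a Ricci-flat K\"ahler metric.
Its harmonic spinors correspond to
$H^*(K_m;\cO)=H^0(K_m;\cO)\oplus H^m(K_m;\cO)$, and both summands have
dimension one. If $m$ is even, then $\hat A(K_m)=2$. If $m\equiv1\bmod4$, then
$\alpha(K_m)$ is the mod $2$ dimension of the space of positive harmonic
spinors, which is $1$ (cf. \cite{Hi74}). In both cases $\alpha(K_m)\neq0$. In
particular $K_5$ is strongly scalar-flat of dimension $10$.

For $n=8$ put $M=M_{4,1}$. For the remaining dimensions in the theorem put
$M=M_{4,1}\times K_m$ with $m=(n-8)/2$. Then $m\geq 2$, and $m$ is even or
congruent to $1$ modulo $4$. The manifold $M$ is simply-connected and
Ricci-flat. The $\alpha$-invariant is multiplicative, and $\alpha(M_{4,1})$ is
the Bott generator of $KO_8$. So $\alpha(M)\neq0$, and $M$ has no metric of
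positive scalar curvature by \cite{Hi74}. Since $\chi(M_{4,1})=297$ is odd,
Proposition \ref{criterion} shows that $M$ is not stably almost
complex.\proofend

\begin{finalremark}
\begin{enumerate}
\item Dessai also showed in {\rm\cite{De01}} that
$\sign(M)\equiv\chi(M)\bmod4$ for a $Spin(7)$-holonomy manifold $M$ with even
Euler characteristic. By (\ref{signchi}) this congruence fails whenever the
Euler characteristic is odd.
\item All manifolds constructed here have special holonomy. Our results do not
bear on the other open problems discussed in {\rm\cite{De01}}, namely the
existence of closed Ricci-flat manifolds with generic holonomy and of
simply-connected manifolds which admit positive scalar curvature but not
positive Ricci curvature.
\end{enumerate}
\end{finalremark}

\end{document}
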